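# Large Solutions of the Ultra-Relativistic Euler Equations and the Variation of the Particle Density

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Wissman's large data existence theorem for the $3\times3$ ultra-relativistic Euler equations in one space dimension. The proof rests on one fact: if $n$ is the particle density, the total variation of $\ln n$ does not increase in Glimm's scheme. This quantity controls all three wave families, and its monotonicity follows from convexity, with no classification of wave interactions. The resulting bound is linear in the variation of the data, and the solution satisfies the second law of thermodynamics.

## 1. Introduction

### 1.1 The Compressible Euler Equations

The one-dimensional Euler equations are a system of conservation laws, $U_t+F(U)_x=0$. Smooth flows generally develop shocks, so global solutions must be sought among discontinuous functions. Glimm [2] constructed such solutions for data of small total variation.

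Large variation bounds are known only for special systems. Nishida [5] treated the isothermal gas by showing that the sum of the shock strengths cannot increase. Nishida and Smoller [6] treated nearly isothermal gases, and Temple [9] included the entropy. Liu [4] observed that the decay of Nishida's functional amounts to the decay of the total variation of one scalar function, which for the isothermal gas is the logarithm of the density. Poupaud, Rascle and Vila [7] used this form of the estimate for the Euler–Poisson system. Chen and Jenssen [1] call such functions *TVD fields*, and show that isentropic flow with adiabatic exponent greater than one has no nontrivial field of this kind.

### 1.2 The Relativistic Euler Equations

Let $\rho>0$ be the proper energy density of a perfect fluid, $n>0$ its particle density, $v\in(-1,1)$ its velocity and $S>0$ its specific entropy. Following [10], we take the specific internal energy to be $A(S)n^{\gamma-1}$, where $1<\gamma<2$ and
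$$A:(0,\infty)\to(0,\infty),\qquad A\in C^1,\qquad A'>0. \tag{A}$$
The ideal gas has $A=e^{cS}$ and the radiation dominated gas has $A=cS^\gamma$, with $c>0$. In the ultra-relativistic limit the rest mass is neglected, so that
$$\rho=A(S)n^\gamma,\qquad p=a^2\rho,\qquad a=\sqrt{\gamma-1}\in(0,1).$$
In terms of the rapidity $\phi=\frac12\ln\frac{1+v}{1-v}$, conservation of particles, momentum and energy reads
$$
\begin{aligned}
(n\cosh\phi)_t+(n\sinh\phi)_x&=0,\\
(\gamma\rho\sinh\phi\cosh\phi)_t+(\gamma\rho\sinh^2\phi+a^2\rho)_x&=0,\\
(\gamma\rho\sinh^2\phi+\rho)_t+(\gamma\rho\sinh\phi\cosh\phi)_x&=0.
\end{aligned}\tag{1.1}
$$
The function $A$ does not appear in (1.1). It serves only to recover $S$ from
$$\Sigma:=\ln(\rho/n^\gamma)=\ln A(S).$$
The second law is expressed by the inequalities
$$\big(nf(\Sigma)\cosh\phi\big)_t+\big(nf(\Sigma)\sinh\phi\big)_x\ge0\qquad\text{for all nondecreasing } f\in C^1(\mathbb R). \tag{1.2}$$

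### 1.3 Statement of Main Theorem

**Theorem 1.** *Let $1<\gamma<2$ and let $A$ satisfy* (A). *Let $\rho_0>0$, $-1<v_0<1$ and $S_0>0$ be functions on $\mathbb R$, put $\Sigma_0=\ln A(S_0)$ and $n_0=(\rho_0/A(S_0))^{1/\gamma}$, and assume*
$$V_0:=\operatorname{Var}\Sigma_0+\operatorname{Var}\ln\rho_0+\operatorname{Var}\ln\frac{1+v_0}{1-v_0}<\infty .$$
*Then* (1.1) *has a global weak solution $(\rho,v,n)$ with these data, satisfying* (1.2). *The functions $\Sigma$, $\ln\rho$ and $\phi$ are bounded, and for all $t\ge0$*
$$\operatorname{Var}\Sigma(\cdot,t)+\operatorname{Var}\ln\rho(\cdot,t)+\operatorname{Var}\ln\frac{1+v(\cdot,t)}{1-v(\cdot,t)}\le CV_0, \tag{1.3}$$
*where $C$ depends only on $\gamma$.*

*Moreover, $e^\Sigma>A(0+)$ almost everywhere. Thus, whenever $\sup e^\Sigma<\sup A$, and in particular for all data if $A$ is unbounded, $S=A^{-1}(e^\Sigma)$ is positive and bounded, and $(\rho,v,S)$ is a bounded weak solution.*

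This is Theorem 1 of Wissman [10], with $N=CV_0+1$ as the bound on the three variations. The linear form of the bound and the inequalities (1.2) are additions. The proviso on the range of $A$ is not stated in [10], but it is used there when $A(S)=\rho/n^\gamma$ is solved for $S$ behind an arbitrary shock. It holds for both physical examples, and without it the assertion about $S$ is false (Remark 4.2).

Smoller and Temple [8] solved the last two equations of (1.1) for large data by proving that $\operatorname{Var}\ln\rho$ is nonincreasing in Glimm's scheme. That quantity does not see contact discontinuities, and controlling them is the main difficulty of the full system. The proof in [10] starts from the shock curve analysis of [8] and works through sixteen configurations of incoming waves. A first functional confines $(\rho,v)$ to a compact set. A further interaction estimate and a second functional, with a weight depending on that set, then bound the entropy.

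We replace all of these steps by one statement, Proposition 2.3: *among all chains of waves joining two states, the Riemann solution has the least variation of $\ln n$.* Since $n$ changes across every wave, nothing else needs to be estimated.

Several ingredients are inherited. Measuring waves by Riemann invariants and comparing shock strengths goes back to Nishida [5]. The translation invariance and convexity of the wave curves appear in [8] and [10]. Up to terms fixed by the states at infinity, $\operatorname{Var}\ln n$ is a functional of the type used in [9, 10], for one particular weight. The scheme and its consistency argument are Glimm's [2]. What is new, to our knowledge, is that $\ln n$ is a TVD field for all data, together with the direct proof of this fact. We prove everything we use, apart from standard real analysis such as Helly's theorem.

Section 2 computes the waves and proves the interaction estimate. Section 3 bounds the approximate solutions, and Section 4 passes to the limit.

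## 2. Relativistic Gas Dynamics

### 2.1 Riemann Invariants

We describe a state by $W=(r,s,w)\in\mathbb R^3$, where
$$r=\frac12\Big(\frac{\ln\rho}{\gamma}-\frac\phi a\Big),\qquad s=\frac12\Big(\frac{\ln\rho}{\gamma}+\frac\phi a\Big),\qquad w=\ln n .$$
Here $r$ and $s$ are the Riemann invariants, suitably normalized, and
$$\ln\rho=\gamma(r+s),\qquad \phi=a(s-r),\qquad \Sigma=\gamma(r+s-w). \tag{2.1}$$
We write $|W|=|r|+|s|+|w|$ and $z^\pm=\max(\pm z,0)$. Square brackets denote the right value minus the left value. The letter $C$ denotes constants depending only on $\gamma$.

Both (1.1) and (1.2) are invariant under Lorentz boosts. A boost adds the same constant to $\phi$ and to the rapidity of every wave, so it preserves $[W]$ and the order of speeds. They are also invariant under the reflection $(x,\phi)\mapsto(-x,-\phi)$, which exchanges left with right and $r$ with $s$.

### 2.2 Jump Conditions and Elementary Waves

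Set
$$G=\Big(\frac{1-a}{1+a}\Big)^2,\qquad H=\frac{2a(1-a)}{1+a},\qquad \kappa=1-G-H=\frac{2a\gamma}{(1+a)^2}>0 .$$

**Proposition 2.1.** *There are convex functions $g,h$ on $\mathbb R$, vanishing on $(-\infty,0]$, with $0\le g'\le G$ and $0\le h'\le H$, that have the following property. Put $\nu(\alpha)=\alpha-g(\alpha)-h(\alpha)$. For every left state and all real $\alpha,\delta,\beta$ there are self-similar weak solutions of* (1.1)–(1.2) *with*
$$
\begin{aligned}
[W]&=(\alpha,\,-g(\alpha),\,\nu(\alpha)) &&\text{(a 1-wave of strength $\alpha$)},\\
[W]&=(0,\,0,\,\delta) &&\text{(a contact of strength $\delta$)},\\
[W]&=(g(\beta),\,-\beta,\,-\nu(\beta)) &&\text{(a 3-wave of strength $\beta$)}.
\end{aligned}
$$
*The 1- and 3-waves are shocks for positive strength and rarefactions for negative strength. Across each wave $r,s,w$ are monotone, and all speeds lie in $(-1,1)$. A 1-wave is slower than the fluid on its right, a contact moves with the fluid, and a 3-wave is faster than the fluid on its left.*

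*Proof.* If $\rho$ and $v$ are constant and $n$ is a function of $x-vt$, then (1.1) and (1.2) hold with equality. This gives the contacts. The 3-waves are the reflections of the 1-waves, so it remains to construct these.

*Rarefactions.* Let $D=\cosh\phi\,\partial_t+\sinh\phi\,\partial_x$ and $D'=\sinh\phi\,\partial_t+\cosh\phi\,\partial_x$. For smooth flows, (1.1) is equivalent to
$$D\ln n+D'\phi=0,\qquad \gamma D\phi+a^2D'\ln\rho=0,\qquad D\ln\rho+\gamma D'\phi=0,$$
as one sees by boosting to $\phi=0$ at a given point. In a fan where $x/t=(v-a)/(1-av)$, we have $D=aD'$ on functions of $x/t$. The equations then reduce to
$$d\ln n=d\ln\rho/\gamma=-d\phi/a,$$
that is, $ds=0$ and $dw=dr$. Since $\phi$ increases with $x/t$, we get $[W]=(\alpha,0,\alpha)$ for any $\alpha<0$. Here $\Sigma$ is constant, so (1.2) holds with equality.

*Shocks.* After a boost it suffices to construct a shock at rest. The Rankine–Hugoniot conditions then require that the quantities
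$$\frac{nv}{\sqrt{1-v^2}},\qquad \frac{\rho(v^2+a^2)}{1-v^2},\qquad \frac{\rho v}{1-v^2}$$
agree on the two sides. For $0\le\tau<\ln(1/a)$ take
$$v_L=ae^{\tau},\qquad v_R=ae^{-\tau}.$$
(The relation $v_Lv_R=a^2$ is classical; see [3, §135] for $a^2=1/3$.) Given $n_L$ and $\rho_L$, use the first and third conditions to define $n_R$ and $\rho_R$. The second condition then holds because $v+a^2/v$ has the same value on both sides. Note that $v_R>0$, so the shock is slower than the fluid on its right.

The jumps $\sigma=[\ln\rho]/\gamma$, $\psi=-[\phi]/a$ and $[w]$ depend only on $\tau$, and they vanish at $\tau=0$. Put
$$c=\cosh\tau,\qquad m=\frac{2(1-a^2)}{(1-v_L^2)(1-v_R^2)}>0 .$$
Using $v_Lv_R=a^2$ and $v_L+v_R=2ac$, we find
$$
\begin{aligned}
\frac{d\sigma}{d\tau}&=\frac1\gamma\Big(\frac{1+v_L^2}{1-v_L^2}+\frac{1+v_R^2}{1-v_R^2}\Big)=m,\\
\frac{d\psi}{d\tau}&=\frac1a\Big(\frac{v_L}{1-v_L^2}+\frac{v_R}{1-v_R^2}\Big)=mc,\\
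\frac{d[w]}{d\tau}&=\frac1{1-v_L^2}+\frac1{1-v_R^2}=m\Big(1-\frac{2a^2(c^2-1)}{1-a^2}\Big).
\end{aligned}
$$
Define
$$\alpha=[r]=\frac{\psi+\sigma}2,\qquad g=-[s]=\frac{\psi-\sigma}2,\qquad h=\frac{[\Sigma]}\gamma=\sigma-[w],$$
so that $[w]=\alpha-g-h$. As $\tau$ runs over its range, $v_L$ tends to $1$ and $\alpha$ increases from $0$ to $\infty$. Regarded as functions of $\alpha$,
$$g'=\frac{c-1}{c+1},\qquad h'=\frac{4a^2}{1-a^2}\,(c-1).$$
Both derivatives increase with $c$, which runs from $1$ to $(1+a^2)/2a$. Hence they increase from $0$ to $G$ and $H$ respectively.

Finally, the particle flux $n\sinh\phi$ is positive and equal on the two sides, and $[\Sigma]=\gamma h\ge0$. This gives (1.2). ∎

Since $\kappa\le\nu'\le1$, the number $\nu(\alpha)$ has the sign of $\alpha$, and $\kappa|\alpha|\le|\nu(\alpha)|\le|\alpha|$. Consequently
$$|[W]|\le C\,|[w]|\qquad\text{across every elementary wave.} \tag{2.2}$$

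### 2.3 The Riemann Problem

**Proposition 2.2.** *Any two states $W_L,W_R$ are joined by a 1-wave, a contact and a 3-wave, in this order. The strengths are unique and depend continuously on the states. The resulting solution of* (1.1)–(1.2), *called the Riemann solution, satisfies $\operatorname{Var}w\le C|W_R-W_L|$.*

*Proof.* The strengths must satisfy
$$\alpha+g(\beta)=r_R-r_L,\qquad \beta+g(\alpha)=s_L-s_R,\qquad \delta=w_R-w_L-\nu(\alpha)+\nu(\beta).$$
Since $g$ has Lipschitz constant $G<1$, the contraction principle gives a unique solution $(\alpha,\beta)$ of the first two equations. It depends continuously on the states, and $(1-G)(|\alpha|+|\beta|)\le|W_R-W_L|$. The third equation gives $\delta$, and the variation bound follows. By Proposition 2.1 the three waves have increasing speeds, so they fit together. ∎

### 2.4 The Interaction Estimate

A *chain* is a finite sequence of states, each joined to the next by an elementary wave. The families may occur in any order. The *variation* of a chain is the sum of $|[w]|$ over its waves.

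**Proposition 2.3.** *Among all chains from $W_L$ to $W_R$, the Riemann solution has the least variation.*

*Proof.* Let $\alpha,\delta,\beta$ be the strengths in the Riemann solution. Let $\alpha_i$ and $\beta_j$ be the strengths of the 1- and 3-waves in another chain. Reflection preserves variations and changes the sign of $\delta$, so we may assume $\delta\le0$. Adding up the changes of $r$ and $s$ gives
$$\alpha+g(\beta)=\sum\alpha_i+\sum g(\beta_j),\qquad \beta+g(\alpha)=\sum\beta_j+\sum g(\alpha_i). \tag{2.3}$$

The two chains have the same endpoints, so it suffices to compare their total *increases* of $w$. Call these $P$ for the Riemann solution and $P'$ for the other chain. Then
$$
\begin{aligned}
P&=\big(\alpha^+-g(\alpha)-h(\alpha)\big)+(\beta^+-\beta),\\
P'&\ge\sum\big(\alpha_i^+-g(\alpha_i)-h(\alpha_i)\big)+\sum(\beta_j^+-\beta_j).
\end{aligned}
$$
Put $X=\alpha^+-\sum\alpha_i^+$ and $Y=\beta^+-\sum\beta_j^+$. Subtracting and using the second identity in (2.3), we get
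$$P-P'\le X+Y+\sum h(\alpha_i)-h(\alpha). \tag{2.4}$$

A convex function vanishing at $0$ is superadditive on $[0,\infty)$. Hence
$$\sum h(\alpha_i)\le h\Big(\sum\alpha_i^+\Big)=h(\alpha^+-X)\le h(\alpha)+HX^-,$$
and in the same way $\sum g(\alpha_i)\le g(\alpha)+GX^-$.

Now (2.3) gives $\beta\le\sum\beta_j^++GX^-$. The right side is nonnegative, so it also bounds $\beta^+$. Therefore $Y^+\le GX^-$, and by symmetry $X^+\le GY^-$. Substituting in (2.4),
$$P-P'\le(GY^--X^-)+(GX^--Y^-)+HX^-=-\kappa X^--(1-G)Y^-\le0 .$$
∎

## 3. The Glimm Difference Scheme

### 3.1 Construction

Let $W_0$ be the initial data. By (2.1), $V:=\operatorname{Var}W_0\le CV_0$.

Fix $\varepsilon\in(0,1]$ and a sequence $\theta=(\theta_0,\theta_1,\dots)$ in $(0,1)$. Put $t_j=j\varepsilon$ and $I_i=[2i\varepsilon,2(i+1)\varepsilon)$, and start from $W^\varepsilon(\cdot,0-)=W_0$. At time $t_j$, sample the solution:
$$W^\varepsilon(x,t_j)=W^\varepsilon\big(2(i+\theta_j)\varepsilon,\;t_j-\big)\qquad\text{for }x\in I_i .$$
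For $t_j<t<t_{j+1}$, use the Riemann solutions issuing from the points $2i\varepsilon$, taken right-continuous in $x$. Their values at time $t_{j+1}$ define $W^\varepsilon(\cdot,t_{j+1}-)$.

All speeds lie in $(-1,1)$, so neighboring solutions do not meet. By Proposition 2.2, $W^\varepsilon$ is defined for all $t\ge0$ and is a Borel function of $(x,t,\theta)$.

### 3.2 Estimates on Approximate Solutions

**Proposition 3.1.** *For all $\varepsilon$ and $\theta$ and all $t,t'\ge0$,*
$$\operatorname{Var}W^\varepsilon(\cdot,t)\le CV,\qquad \sup_x|W^\varepsilon(x,t)-W_0(-\infty)|\le CV,$$
$$\|W^\varepsilon(\cdot,t)-W^\varepsilon(\cdot,t')\|_{L^1}\le CV\,(|t-t'|+\varepsilon).$$
*The same bounds hold at the times $t_j-$.*

*Proof.* Let $L_j$ be the variation of $w^\varepsilon(\cdot,t)$ for $t_j<t<t_{j+1}$. It does not depend on $t$, and $L_0\le CV$ by Proposition 2.2.

Any portion of a rarefaction is again a rarefaction. So, between two consecutive sample points, the profile $W^\varepsilon(\cdot,t_{j+1}-)$ is a chain. The scheme replaces this chain by the Riemann solution with the same endpoints. Proposition 2.3 therefore gives
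$$L_{j+1}\le L_j .$$
By (2.2), $\operatorname{Var}W^\varepsilon(\cdot,t)\le CL_0\le CV$.

Sampling preserves the limit at $x=-\infty$. So does the Riemann step, because the variation of the $i$th Riemann solution tends to zero as $i\to-\infty$. This gives the second bound.

Finally, a sampling, or the evolution over any part of one time step, changes the value at $x$ by at most the variation of the solution over an interval of length $2\varepsilon$ containing $x$. For each such operation the intervals can be taken disjoint, so the change in $L^1$ is at most $CV\varepsilon$. Adding these changes gives the third bound. ∎

## 4. Existence of Weak Solutions

Let the $\theta_j$ be independent and uniformly distributed. For $\eta\in C^1(\mathbb R^3)$ and $\zeta\in C^1_c(\mathbb R^2)$, define the sampling error
$$E^\varepsilon(\eta,\zeta)=\sum_{j\ge0}E_j,\qquad E_j=\int\zeta(x,t_j)\Big(\eta\big(W^\varepsilon(x,t_j)\big)-\eta\big(W^\varepsilon(x,t_j-)\big)\Big)\,dx .$$

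**Lemma 4.1** (Glimm [2])**.** *Along $\varepsilon=2^{-k}$, $E^\varepsilon(\eta,\zeta)\to0$ almost surely.*

*Proof.* Implied constants here are independent of $\varepsilon$, $\theta$ and $j$. By Proposition 3.1, the oscillations of $\eta(W^\varepsilon(\cdot,t_j-))$ over the cells $I_i$ have sum $O(1)$. Hence $E_j=O(\varepsilon)$.

Averaging over $\theta_j$ replaces $\eta(W^\varepsilon(x,t_j))$ by the cell mean of $\eta(W^\varepsilon(\cdot,t_j-))$. In the averaged integral we may thus subtract a constant from $\zeta$ on each cell, which gains a factor $\varepsilon$:
$$\mathbb E(E_j\mid\theta_0,\dots,\theta_{j-1})=O(\varepsilon^2).$$
It follows that $\mathbb E(E_lE_j)=O(\varepsilon^3)$ for $l<j$. Only $O(1/\varepsilon)$ of the $E_j$ are nonzero, so $\mathbb E\,|E^\varepsilon|^2=O(\varepsilon)$. Therefore $\sum_k|E^{2^{-k}}|^2$ is finite almost surely. ∎

**Proof of Theorem 1.** Let $(\eta,q)$ be the density and flux in one of the equations (1.1) or inequalities (1.2), and let $\zeta\ge0$. Integration by parts in each strip $t_j<t<t_{j+1}$ gives
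$$\iint_{t>0}\big(\eta(W^\varepsilon)\zeta_t+q(W^\varepsilon)\zeta_x\big)\,dx\,dt+\int\eta(W_0)\,\zeta(x,0)\,dx\le-E^\varepsilon(\eta,\zeta), \tag{4.1}$$
with equality in the case of (1.1).

Choose a countable family of nonnegative test functions $\zeta$, dense among all such functions in $C^1_c$. Choose also a countable family of nondecreasing $C^1$ functions $f$, dense among all such functions for locally uniform convergence. By Lemma 4.1 we can fix one $\theta$ for which all the corresponding errors tend to zero.

By Proposition 3.1, Helly's theorem and a diagonal argument, a subsequence of $W^\varepsilon(\cdot,t)$ converges in $L^1_{\rm loc}$ for every rational $t\ge0$. By the third bound of that proposition, it converges for every $t\ge0$. The limit $W$ is bounded, is Lipschitz in time with respect to the $L^1$ distance, and satisfies $\operatorname{Var}W(\cdot,t)\le CV$. By (2.1), this proves (1.3) and the boundedness of $\Sigma$, $\ln\rho$ and $\phi$.

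Passing to the limit in (4.1) and using density, we find that $W$ satisfies (1.1) and (1.2) weakly with data $W_0$. For (1.1) we also use that every test function is a difference of two nonnegative ones.

It remains to show that $e^\Sigma>A(0+)$ almost everywhere. This is clear if $A(0+)=0$. Otherwise put $b=\ln A(0+)$, so that $\Sigma_0>b$ everywhere. Use (1.2) with a function $f$ equal to $-1$ on $(-\infty,b]$ and to $0$ on $[b+1/l,\infty)$. Then $|q|\le-\eta$, so integration over a trapezoid with sides of slope $\pm1$ yields, for all $R,t>0$,
$$\int_{\{|x|<R,\ \Sigma(x,t)\le b\}}n\cosh\phi\,dx\le\int_{\{|x|<R+t,\ \Sigma_0<b+1/l\}}n_0\cosh\phi_0\,dx .$$
The right side tends to $0$ as $l\to\infty$. Hence $\Sigma(\cdot,t)>b$ almost everywhere.

The last assertion of the theorem follows because $A$ is an increasing bijection from $(0,\infty)$ onto $(A(0+),\sup A)$. ∎

**Remark 4.2.** If $A$ is bounded, the solution cannot always be expressed through a bounded $S$. Take
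$$A(S)=\frac S{1+S},\qquad \rho_0=1,\qquad v_0=0,\qquad S_0=1+|x| .$$
Then (A) holds and $V_0=2\ln2$. A weak solution whose variations in (1.3) are uniformly bounded attains its data in $L^1_{\rm loc}$, by Helly's theorem. A bound $S\le M$ would therefore force $A(S_0)\le A(M)$ almost everywhere, which is false.

Bounded data meet a similar obstacle. The function $h$ is unbounded, so in the Riemann solution for two streams colliding fast enough, $e^\Sigma$ exceeds $\sup A$. Neither difficulty affects the solution $(\rho,v,n)$ or the estimate (1.3).
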